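# A one-page proof of the Markov-parameter stability criterion for matrix polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhan and Dyachenko proved that a monic matrix polynomial with Hermitian Markov parameters is Hurwitz stable if and only if two block Hankel matrices are positive definite. Their proof rests on the inertia theory of matrix Bezoutians. We give a direct proof in elementary linear algebra. The two Hankel matrices, interleaved with signs, solve a Lyapunov equation, and both implications follow in a few lines for even and odd degree at once. We also give short derivations of the continued-fraction criterion and the zero-counting formula.

## 1. The theorem and earlier proofs

Let $F$ be a monic polynomial of degree $n\ge1$ with coefficients in $\mathbb C^{p\times p}$. Call $F$ *stable* if all zeros of $\det F$ have negative real part. Write $F(z)=F_e(z^2)+zF_o(z^2)$. The *right Markov parameters* $s_k$ (of the second type when $n$ is odd) are defined by the expansions at infinity
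$$
F_oF_e^{-1}=\sum_{k\ge0}(-1)^ks_kz^{-k-1}\quad(n\text{ even}),\qquad
F_eF_o^{-1}=\sum_{k\ge0}(-1)^ks_kz^{-k}\quad(n\text{ odd}).
$$
We write $X\succ0$ if $X$ is Hermitian and positive definite. An empty matrix counts as positive definite.

**Theorem 1** (Zhan–Dyachenko [14, Theorem 4.4]). *Suppose that $s_0,\dots,s_{n-1}$ are Hermitian. Then $F$ is stable if and only if this sequence is Stieltjes positive definite, that is,*
$$
S_0=[s_{j+k}]_{0\le j,k<\lceil n/2\rceil}\succ0
\quad\text{and}\quad
S_1=[s_{j+k+1}]_{0\le j,k<\lfloor n/2\rfloor}\succ0 .
$$

This is the main theorem of [14], from which the other stability criteria there are deduced. The version for left Markov parameters follows by applying it to $F(\bar z)^*$.

**Earlier proofs.** The case $p=1$ is classical [7, Ch. XV, Theorem 17]. The proof in [14] first derives a zero-counting formula from three ingredients:

- the Lerer–Tismenetsky inertia theorem for matrix Bezoutians [9];
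- the Anderson–Jury factorization of a Bezoutian through a Hankel matrix [2];
- the theory of greatest common right divisors.

It also needs the Hermitian property to be extended to all the $s_k$. The zero count is written out for even degree, and odd degree is declared analogous.

Choque-Rivero [5] recently gave a detailed proof of sufficiency, in its continued-fraction form, by computing the Bezoutian explicitly. Ni, Hu and Zhan [10] extended the theorem to column reduced polynomials, again through Bezoutians. The Herglotz–Nevanlinna criterion of Zhan [13] uses Theorem 1 as an input.

**What is new.** The contribution is the proof in Section 2. It uses none of the three ingredients above and no moment theory. It makes no distinction between even and odd degree, and it needs the symmetry of $s_0,\dots,s_{n-1}$ only. Beyond basic linear algebra, it uses three textbook facts:

- $\det(I+XY)=\det(I+YX)$;
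- the block companion matrix of a monic polynomial $P$ has characteristic polynomial $\det P$;
- $e^{\tau A}\to0$ as $\tau\to+\infty$ if all eigenvalues of $A$ have negative real part.

I know of no earlier proof of the full equivalence that avoids Bezoutian inertia theory.

The general method is old. Parks [11] proved the Routh–Hurwitz criterion with a Lyapunov function, and Datta [6] treated scalar Hankel matrices of Markov parameters through matrix equations. For matrix polynomials, Shieh and Sacheti [12] obtained a sufficient condition from a block Schwarz form, and Anderson and Bitmead [1] related stability to lossless positive real functions. Our proof follows the picture, familiar from network theory, of a lossless system damped by negative feedback. The point is to choose coordinates in which the energy is the given Hankel form itself.

Section 2 is complete on its own. Sections 3 and 4 recover the related theorems of [14].

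## 2. Proof of Theorem 1

**One matrix instead of two.** Write $F=P+Q$, where $P$ collects the terms of degrees $n,n-2,\dots$ and $Q$ collects the others. Then $P$ is monic and $P(z)-Q(z)=(-1)^nF(-z)$. For either parity of $n$, the definition of the $s_k$ reads
$$
R:=QP^{-1}=\sum_{k\ge0}t_kz^{-k-1},\qquad t_{2k}=(-1)^ks_k,\quad t_{2k+1}=0 .
$$
In particular $t_0,\dots,t_{2n-1}$ are Hermitian. Put
$$
H=\big[(-1)^jt_{j+k}\big]_{j,k=0}^{n-1}.
$$
The blocks with $j+k$ odd vanish, while
$$
H_{2j,2k}=(-1)^{j+k}s_{j+k},\qquad H_{2j+1,2k+1}=(-1)^{j+k}s_{j+k+1}.
$$
So $H$ is Hermitian, and a signed permutation makes it congruent to $S_0\oplus S_1$. We must show that $F$ is stable if and only if $H\succ0$.

**The Lyapunov equation.** Write $P=\sum_{k=0}^nP_kz^k$ with $P_n=I$, and set
$$
C=\begin{bmatrix}0&\cdots&0&-P_0\\ I&&&-P_1\\ &\ddots&&\vdots\\ &&I&-P_{n-1}\end{bmatrix},\qquad
b=\begin{bmatrix}I\\0\\ \vdots\\0\end{bmatrix},\qquad
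c=b^*H=[\,t_0\ \cdots\ t_{n-1}\,].
$$
Since $RP=Q$ contains no negative powers of $z$, we have $\sum_{k=0}^nt_{j+k}P_k=0$ for all $j\ge0$. By induction on $j$,
$$
cC^j=[\,t_j\ \cdots\ t_{j+n-1}\,]. \tag{1}
$$
Thus the $j$-th block row of $H$ is $(-1)^jcC^j$, and $HC=[(-1)^jt_{j+k+1}]$. This matrix is skew-Hermitian, because its blocks are Hermitian and vanish unless $j$ and $k$ have opposite parity. Also $Hb=c^*$. Hence, with $A=C-bc$,
$$
HC=-C^*H,\qquad A^*H+HA=-2c^*c. \tag{2}
$$

By (1), $cC^jb=t_j$, so $c(zI-C)^{-1}b=R(z)$ for large $z$. Therefore
$$
\det(zI-C\pm bc)=\det(zI-C)\,\det\big(I\pm R(z)\big)=\det\big(P(z)\pm Q(z)\big). \tag{3}
$$
The outer terms are polynomials, so they agree for all $z$. In particular, $\det F$ is the characteristic polynomial of $A$.

**If $H\succ0$, then $F$ is stable.** Let $Ax=\lambda x$ with $x\ne0$. If $cx=0$, then $Cx=\lambda x$, so $cC^jx=0$ for all $j$. This gives $Hx=0$, which is impossible. Hence $cx\neq0$, and (2) gives
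$$
(\operatorname{Re}\lambda)\,x^*Hx=-\|cx\|^2<0 .
$$
So $\operatorname{Re}\lambda<0$.

**If $F$ is stable, then $H\succ0$.** Let $x(\tau)=e^{\tau A}x$. By (2),
$$
\frac{d}{d\tau}\,x(\tau)^*Hx(\tau)=-2\|cx(\tau)\|^2\le0. \tag{4}
$$
Since $x(\tau)\to0$, we get $x^*Hx\ge0$ for every $x$.

Suppose that $\ker H\ne0$. By (2), this kernel is invariant under $C$, so it contains a vector $x\neq 0$ with $Cx=\lambda x$. Since $cx=b^*Hx=0$, the number $\lambda$ is an eigenvalue of both $C-bc$ and $C+bc$. By (3),
$$
\det F(\lambda)=\det F(-\lambda)=0 .
$$
But $\lambda$ and $-\lambda$ cannot both have negative real part. Hence $\ker H=0$ and $H\succ0$. ∎

## 3. The other forms of the criterion

Zhan and Dyachenko give two reformulations of Theorem 1. One needs a further Bezoutian computation, and the other relies on [4, Theorem 7.10]. Both follow from one identity for power series.

By an *odd series* we mean a series $R=\sum_{k\ge0}t_kz^{-k-1}$ with $t_k=0$ for odd $k$. Put $H_n(R)=[(-1)^jt_{j+k}]_{j,k=0}^{n-1}$. This matrix is Hermitian exactly when $t_0,\dots,t_{2n-2}$ are.

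**Lemma 2.** *Let $R,R_1$ be odd series with $R^{-1}=zM+R_1$ for a constant matrix $M$. Then $H_n(R)$ is Hermitian if and only if $M\oplus H_{n-1}(R_1)$ is. In that case the two matrices are congruent.*

*Proof.* The power series $zR=\sum t_kz^{-k}$ and $M+z^{-1}R_1=\sum u_kz^{-k}$ are mutually inverse. In particular, $u_0=M$ is invertible. Inversion modulo $z^{-(2n-1)}$ commutes with taking adjoints of the coefficients. So $t_0,\dots,t_{2n-2}$ are Hermitian if and only if $u_0,\dots,u_{2n-2}$ are. This is the first claim.

Since $R$ is odd, termwise division gives
$$
K_R(w,z):=\frac{R(w)+R(z)}{w+z}=\sum_{j,k\ge0}(-1)^jt_{j+k}\,w^{-j-1}z^{-k-1}.
$$
Moreover,
$$
R(w)^{-1}K_R(w,z)R(z)^{-1}=\frac{R(z)^{-1}+R(w)^{-1}}{w+z}=M+K_{R_1}(w,z).
$$
Compare the coefficients of $w^{-j}z^{-k}$ for $0\le j,k<n$. In the Hermitian case we obtain
$$
T^*H_n(R)T=M\oplus H_{n-1}(R_1),
$$
where $T=[u_{k-j}]_{j,k=0}^{n-1}$ and $u_l=0$ for $l<0$. The matrix $T$ is block triangular with diagonal blocks $M$, so it is invertible. ∎

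**Corollary 3** (parameters of the first type; the odd case of [14, Theorem 4.9]). *Let $n=2m+1$ and $\det F_e\not\equiv0$. Suppose that*
$$
F_oF_e^{-1}=\sigma_{-1}+\sum_{k\ge0}(-1)^k\sigma_kz^{-k-1}
$$
*with $\sigma_{-1},\dots,\sigma_{2m-1}$ Hermitian. Then $F$ is stable if and only if $\sigma_{-1}$, $[\sigma_{j+k}]_{j,k=0}^{m-1}$ and $[\sigma_{j+k+1}]_{j,k=0}^{m-1}$ are positive definite.*

*Proof.* Here $R^{-1}=z\sigma_{-1}+R_1$ with $R_1=\sum_{k\ge0}(-1)^k\sigma_kz^{-2k-1}$. By Lemma 2, $H$ is Hermitian and congruent to $\sigma_{-1}\oplus H_{2m}(R_1)$. The last summand splits into the two Hankel matrices, as in Section 2. Now apply Theorem 1. ∎

Define continued fractions by
$$
\langle X_1,\dots,X_n\rangle=\big(X_1+\langle X_2,\dots,X_n\rangle\big)^{-1},
$$
the empty fraction being $0$.

**Corollary 4** ([14, Theorem 4.11]). *The following are equivalent.*

1. *$F$ is stable and $s_0,\dots,s_{n-1}$ are Hermitian.*
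2. *There are $M_1,\dots,M_n\succ0$ such that*
$$
F_oF_e^{-1}=\langle zM_1,M_2,\dots,zM_{n-1},M_n\rangle\quad(n\text{ even}),
$$
$$
F_eF_o^{-1}=\langle M_1,zM_2,\dots,zM_{n-1},M_n\rangle\quad(n\text{ odd}).
$$

For odd $n$, inverting the identity gives the equivalent form $F_oF_e^{-1}=M_1+\langle zM_2,\dots,M_n\rangle$, with $\det F_e\not\equiv0$. The implication from 2 to stability is also the stability theorem of [5].

*Proof.* By Section 2, statement 1 says that $H_n(R)\succ0$. For a nonzero scalar $a$ we have
$$
a^{-1}\langle X_1,X_2,X_3,\dots\rangle=\langle aX_1,a^{-1}X_2,aX_3,\dots\rangle .
$$
Replacing $z$ by $z^2$ and taking $a=z^{\pm1}$, we see that statement 2 says $R=\langle zM_1,\dots,zM_n\rangle$.

Suppose that $R$ has this form. Every tail of the fraction is an odd series. Lemma 2, applied from the innermost tail outwards, shows that $H_n(R)$ is Hermitian and congruent to $M_1\oplus\dots\oplus M_n\succ0$.

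Conversely, let $H_n(R)\succ0$ and put $M_1=t_0^{-1}\succ0$. The leading coefficient of $Q$ is $t_0$, so $P-zM_1Q$ has degree at most $n-2$. It is zero if $n=1$, and then we are done. Otherwise,
$$
R_1=R^{-1}-zM_1=(P-zM_1Q)Q^{-1}
$$
is the series attached in Section 2 to the monic polynomial $(F-zM_1Q)M_1$ of degree $n-1$. Lemma 2 gives $H_{n-1}(R_1)\succ0$, and induction on $n$ finishes the proof. ∎

## 4. Counting zeros

The longer route of [14] also counts the zeros of an unstable $F$. Equations (1)–(4) give this count too. The first half of the proof below is the standard argument for the Chen–Wimmer inertia theorem [3].

Let $D$ be a greatest common right divisor of $P$ and $Q$. Thus
$$
P=\widetilde PD,\qquad Q=\widetilde QD,\qquad D=XP+YQ
$$
for some matrix polynomials $\widetilde P,\widetilde Q,X,Y$ [8, §6.3]. Let $d_-$ and $d_+$ count the zeros of $\det D$ in the open left and right half-planes. Let $\pi,\nu,\delta$ count the positive, negative and zero eigenvalues of $S_0\oplus S_1$. All counts include multiplicities.

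**Theorem 5** ([14, Theorem 3.5], where the divisor appears as $D(iz)$). *If $s_0,\dots,s_{n-1}$ are Hermitian, then $\det F$ has $\pi+d_-$ zeros in the open left half-plane, $\nu+d_+$ in the open right half-plane, and $\delta-d_--d_+$ on the imaginary axis.*

*Proof.* The space $N=\ker H$ is $C$-invariant and $c$ vanishes on it. Hence $A=C$ on $N$, and
$$
N=\{x: cC^jx=0\ \text{for all } j\ge0\}=\{x: cA^jx=0\ \text{for all } j\ge0\}. \tag{5}
$$
The second equality holds because either condition implies $A^jx=C^jx$ for all $j$. We count the eigenvalues of $A$ on $V=\mathbb C^{np}/N$ and on $N$.

*On $V$.* The maps $A$, $c$ and the form $x^*Hx$ descend to $V$. An eigenvector in $V$ whose eigenvalue has real part zero would satisfy $cx=0$ by (2), and would then be zero by (5). So $V=V_-\oplus V_+$, the sum of the spectral subspaces for the open left and right half-planes.

For $x\ne0$ in $V$, the analytic function $ce^{\tau A}x$ is not identically zero, by (5). Integrating (4) over $[0,\infty)$ shows that the form is positive definite on $V_-$. Integrating over $(-\infty,0]$ shows that it is negative definite on $V_+$. Thus $\dim V_-\le\pi$ and $\dim V_+\le\nu$. Both are equalities, since $\dim V=\pi+\nu$.

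*On $N$.* Let $\mathcal P=\mathbb C[z]^p$, and identify a block vector $x=(x_0,\dots,x_{n-1})$ with $\hat x=\sum x_kz^k$. Then $\mathbb C^{np}$ becomes $\mathcal P/P\mathcal P$, and $C$ becomes multiplication by $z$. By (1), the coefficient of $z^{-j-1}$ in $R\hat x$ is $cC^jx$. So $x\in N$ if and only if $R\hat x$ is a polynomial.

Since $R=\widetilde Q\widetilde P^{-1}$ and $\widetilde P^{-1}=X+YR$, this holds if and only if $\hat x\in\widetilde P\mathcal P$. Therefore
$$
N\cong\widetilde P\mathcal P/\widetilde PD\mathcal P\cong\mathcal P/D\mathcal P .
$$
By the Smith normal form of $D$, multiplication by $z$ on this space has characteristic polynomial $\det D$, up to a nonzero constant. So the $\delta$ eigenvalues of $A$ on $N$ are the zeros of $\det D$. Adding the two counts and using (3) proves the theorem. ∎

## References

1. B. D. O. Anderson and R. R. Bitmead, Stability of matrix polynomials, *Internat. J. Control* 26 (1977), 235–247.
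2. B. D. O. Anderson and E. I. Jury, Generalized Bezoutian and Sylvester matrices in multivariable linear control, *IEEE Trans. Automat. Control* 21 (1976), 551–556.
3. C.-T. Chen, A generalization of the inertia theorem, *SIAM J. Appl. Math.* 25 (1973), 158–161; H. K. Wimmer, Inertia theorems for matrices, controllability, and linear vibrations, *Linear Algebra Appl.* 8 (1974), 337–343.
4. A. E. Choque Rivero, On matrix Hurwitz type polynomials and their interrelations to Stieltjes positive definite sequences and orthogonal matrix polynomials, *Linear Algebra Appl.* 476 (2015), 56–84.
5. A. E. Choque-Rivero, On the Hurwitz stability of Hurwitz-type matrix polynomials, *Visnyk V. N. Karazin Kharkiv Nat. Univ., Ser. Math. Appl. Math. Mech.* 103 (2026), 5–37; arXiv:2507.10987.
6. B. N. Datta, Application of Hankel matrices of Markov parameters to the solutions of the Routh–Hurwitz and the Schur–Cohn problems, *J. Math. Anal. Appl.* 68 (1979), 276–290.
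7. F. R. Gantmacher, *The Theory of Matrices*, Vol. II, Chelsea, 1959.
8. T. Kailath, *Linear Systems*, Prentice-Hall, 1980.
9. L. Lerer and M. Tismenetsky, The Bezoutian and the eigenvalue-separation problem for matrix polynomials, *Integral Equations Operator Theory* 5 (1982), 386–445.
10. Z. Ni, Y. Hu and X. Zhan, A generalized Hurwitz stability criterion via rectangular block Hankel matrices for nonmonic matrix polynomials, arXiv:2508.14376.
11. P. C. Parks, A new proof of the Routh–Hurwitz stability criterion using the second method of Liapunov, *Proc. Cambridge Philos. Soc.* 58 (1962), 694–702.
12. L. S. Shieh and S. Sacheti, A matrix in the block Schwarz form and the stability of matrix polynomials, *Internat. J. Control* 27 (1978), 245–259.
13. X. Zhan, Herglotz–Nevanlinna matrix functions and Hurwitz stability of matrix polynomials, arXiv:2006.16065.
14. X. Zhan and A. Dyachenko, On generalization of classical Hurwitz stability criteria for matrix polynomials, *J. Comput. Appl. Math.* 383 (2021), 113113; arXiv:1909.13402. Theorem numbers refer to the version of September 2019.
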